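\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Catanese's Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\shO}{\mathcal{O}}
\newcommand{\shB}{\mathcal{B}}
\newcommand{\shI}{\mathcal{I}}
\newcommand{\shR}{\mathcal{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Dem}{\mathsf{D}}
\newcommand{\Cem}{\mathsf{C}}

\title{Exceptional Posets from Schubert Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Catanese's conjecture asks for a full strong exceptional collection on $G/P$ whose morphisms follow the Bruhat order. We decide when such a collection on $G/B$ can be obtained from the structure sheaves of Schubert varieties by mutations along that order. For a simple group $G$, this is possible if and only if the rank is at most two. In particular, the conjecture holds in rank two in every characteristic. For all flag varieties of $SL_4$ in characteristic different from $2$, the same construction gives a full strong exceptional collection of vector bundles with $\dim G/P+1$ blocks. The general conjecture remains open.
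\end{abstract}

\maketitle

\section{Introduction}

The derived category $D(G/P)$ of coherent sheaves on a flag variety is expected to reflect the decomposition of $G/P$ into Schubert cells. The first evidence came from the exceptional collections of Beilinson \cite{Be} and Kapranov \cite{Ka}. Kuznetsov and Polishchuk \cite{KP} constructed collections of the expected length for the classical groups, and Samokhin and van der Kallen \cite{SvdK} proved that every $G/P$ has a full exceptional collection.

The cells are indexed by the set $W^P$ of shortest coset representatives, which carries the Bruhat order. We call a family $(M_v)_{v\in W^P}$ of exceptional objects generating $D(G/P)$ an \emph{exceptional poset} if
\begin{equation}\label{poset}
\Hom^\bullet(M_u,M_v)=0\quad\text{unless } u\le v,
\end{equation}
or if the same holds for the opposite order.

\begin{conjecture}[see B\"ohning \cite{Bo}]
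Every $G/P$ has a strong exceptional poset in which the nonzero $\Hom$ spaces define the Bruhat order.
\end{conjecture}

Kapranov's collections settle the cases of Grassmannians and quadrics. Kaneda and Ye \cite{KY} treated groups of rank two in characteristic zero and in large characteristic. Samokhin \cite{Sa} constructed decompositions in rank two, compatible with the Bruhat order, after inverting the bad primes. In this paper we study the candidate provided by the Schubert varieties themselves.

Let $G$ be simple and simply connected, and put $X=G/B$. For $v\in W$, let $\shO^v$ be the structure sheaf of the Schubert variety $X^v$ of codimension $\ell(v)$. An \emph{ideal} is a subset $J\subset W$ that is closed under going down in the Bruhat order. We write
\[
\shB_J=\langle \shO^u\mid u\in J\rangle\subset D(X)
\]
for the thick subcategory that it generates. An exceptional poset on $X$ is \emph{adapted to Schubert varieties} if the objects $M_u$ with $u\in J$ generate $\shB_J$ for every ideal $J$. Up to a shift, $M_v$ is then the mutation of $\shO^v$ through the sheaves $\shO^u$ with $u<v$.

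\begin{theorem}\label{thmA}
Over an algebraically closed field of any characteristic, $G/B$ has an exceptional poset adapted to Schubert varieties if and only if $G$ has rank at most two.

In that case the poset can be chosen strong and made of vector bundles $F_v$, with $\Hom(F_u,F_v)\neq0$ exactly when $u\le v$. The bundles indexed by $W^P$ descend to such a poset on $G/P$. Thus Catanese's conjecture holds in rank two in every characteristic.
\end{theorem}

In rank three we can still separate the Schubert varieties of equal dimension for $SL_4$.

\begin{theorem}\label{thmB}
Let $G=SL_4$, in characteristic different from $2$. Every $G/P$ has a full strong exceptional collection of vector bundles $(F_v)_{v\in W^P}$ such that
\[
\Hom(F_u,F_v)=0\quad\text{unless } u=v \text{ or } \ell(u)<\ell(v),
\]
and $\Hom(F_u,F_v)\ne0$ whenever $u\le v$.
\end{theorem}

\begin{remark}
\
\begin{enumerate}
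\item We do not settle Catanese's conjecture in rank at least three. Theorem \ref{thmA} shows that a solution on $G/B$ cannot be adapted to Schubert varieties. Theorem \ref{thmB} does not give the vanishing for incomparable elements of different lengths.
\item The positive statements follow from Theorem \ref{criterion}, which holds in every type. It says that orthogonality in each length already forces the mutated objects to be vector bundles without higher extensions.
\item Section \ref{mutations} yields a full exceptional collection on $G/B$ along the way. Its existence is due to Samokhin and van der Kallen \cite{SvdK}, who use Demazure modules and the weights introduced by Steinberg \cite{St}. We give a geometric argument because we need its vanishing statements.
\end{enumerate}
\end{remark}

\subsection*{Conventions}
The ground field $k$ is algebraically closed, and all functors are derived. We fix $T\subset B$ and the opposite Borel subgroup $B^-$, and put
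\[
n=\dim X,\qquad X_v=\overline{BvB/B},\qquad X^v=\overline{B^-vB/B}=w_0X_{w_0v}.
\]
The simple roots are $\alpha_i$, the fundamental weights are $\omega_i$, and $\rho=\sum\omega_i$. The monoid generated by the $\alpha_i$ is $Q_+$. The line bundle $\shO(\lambda)$ has weight $-p\lambda$ at the fixed point $p\in W$, and $k_\chi$ is the one-dimensional $T$-module of weight $\chi$. We write $M|_p$ for the derived fibre and $M^\vee$ for the derived dual. Finally,
\[
L(v)=\{i\mid s_iv<v\},\qquad R(v)=\{i\mid vs_i<v\},\qquad \epsilon_v=\sum_{i\in L(v)}\omega_i .
\]

\subsection*{Strategy of Proof}
We first show that all torus weights of $\Hom^\bullet(\shO^u,\shO^v)$ lie in $Q_+$. Modulo the sheaves of larger Schubert varieties, each $\shO^v$ becomes invariant under $G$. The weights then acquire a Weyl group symmetry, and most of them must disappear.

We then compare two decompositions of $D(X)$. One comes from the sheaves $\shO^v$ and starts with $X$ itself. The other comes from the sheaves $\shO_{X_v}(\rho)$ and starts with a point. They have the same components. The first bounds the cohomological degrees of the mutated objects from above and the second bounds them from below, so these objects are vector bundles.

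In rank at least three, we exhibit a line subbundle of a rank two bundle whose inclusion violates \eqref{poset}.

Section \ref{vanishing} contains the cohomology computations and Section \ref{mutations} the mutations. Section \ref{compare} proves the criterion. Section \ref{low} treats rank two and $SL_4$, and Section \ref{high} treats rank at least three. The Appendix states the background results that we use.

\section{Cohomology of Schubert Sheaves}\label{vanishing}

Let $\pi_i\colon X\to G/P_i$ be the $\PP^1$-bundle attached to $\alpha_i$. Put $\Dem_i=\pi_i^*\pi_{i*}$. The projective bundle formula gives a triangle
\begin{equation}\label{triangle}
\Dem_iM\longrightarrow M\longrightarrow \Cem_iM,\qquad
\Cem_iM=\Dem_i\big(M(-\rho)\big)\otimes\shO(\rho-\alpha_i)[1].
\end{equation}
The functor $\Dem_i$ preserves cohomology groups, and
\begin{equation}\label{demline}
\Dem_i\shO(\lambda)=
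\begin{cases}
\shO(\lambda)&\text{if }\langle\lambda,\alpha_i^\vee\rangle=0,\\
0&\text{if }\langle\lambda,\alpha_i^\vee\rangle=-1,\\
\shO(\lambda+\alpha_i)[-1]&\text{if }\langle\lambda,\alpha_i^\vee\rangle=-2.
\end{cases}
\end{equation}

Put $\Theta_u=\shO_{X_u}(\rho)[\ell(u)-n]$. The next lemma is a derived form of the duality between Schubert bases found by Brion and Lakshmibai \cite{BL}.

\begin{lemma}\label{dual}
\
\begin{enumerate}
\item If $u=s_{i_1}\cdots s_{i_m}$ is reduced, then
$\Hom^\bullet(\Theta_u,M)\cong(\Cem_{i_1}\cdots\Cem_{i_m}M)|_e[-m]$.
\item The space $\Hom^\bullet(\Theta_u,\shO^v)$ is $k$, in degree $0$, if $u=v$. Otherwise it is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $us_i<u$. Then $\shO_{X_u}=\Dem_i\shO_{X_{us_i}}$ by Theorem \ref{schubert}(2). The right adjoint of $\Dem_i$ is $\Dem_i(-)\otimes\shO(-\alpha_i)[1]$. Hence
\[
\Hom^\bullet(\Theta_u,M)\cong\Hom^\bullet(\Theta_{us_i},\Cem_iM)[-1].
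\]
Since $\Hom^\bullet(\Theta_e,M)\cong M|_e$, this proves (1).

We prove (2) by induction on $\ell(u)$. The case $u=e$ holds because $e\in X^v$ only for $v=e$. Let $us_i<u$. If $vs_i>v$, then $v\ne u$ and $\Cem_i\shO^v=0$. If $vs_i<v$, then $\Cem_i\shO^v$ is the cone of $\shO^{vs_i}\to\shO^v$. In this case $v\neq us_i$, so $\Hom^\bullet(\Theta_{us_i},\shO^v)=0$ by induction. Therefore
\[
\Hom^\bullet(\Theta_u,\shO^v)\cong\Hom^\bullet(\Theta_{us_i},\shO^{vs_i}),
\]
and the induction hypothesis applies again.
\end{proof}

The proof of the following estimate uses local cohomology along the cells, as in Teleman's quantization theorem \cite{Te}.

\begin{lemma}\label{weights}
All $T$-weights of $\Hom^\bullet(\shO^u,\shO^v)$ lie in $Q_+$. The weight zero part vanishes unless $u\le v$, and in that case it is spanned by the restriction map.
\end{lemma}

\begin{proof}
Fix $p\in W$. Put $C^p=B^-pB/B$, $C_p=BpB/B$ and $\eta=\rho-p\rho$. The affine open set $U_p=pB^-B/B$ is $T$-equivariantly isomorphic to $C^p\times C_p$, and every $B^-$-stable closed subscheme meets it in a product $C^p\times Z$ \cite[Lemma A.4]{KL}. The coordinates on $C^p$ have positive roots as weights, and those on $C_p$ have negative roots as weights. The weights of the normal space to $C^p$ at $p$ are positive roots with sum $\eta$.

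Let $\xi^v\subset\shO^v$ be the ideal of the boundary of $X^v$. Minimal graded free resolutions over $k[C_p]$ give the following two facts.
\begin{enumerate}
\item[(a)] The weights of $\shO^u|_p$ lie in $-Q_+$. The weight $0$ occurs once if $u\le p$, and the fibre is zero otherwise.
\item[(b)] The weights of $\xi^v|_p$ lie in $-Q_+$. The weight $0$ occurs only for $p=v$, and then once.
\end{enumerate}

Theorem \ref{schubert}(1) gives an equivariant isomorphism
\[
(\shO^v)^\vee\cong\xi^v(\rho)\otimes k_\chi[-\ell(v)]
\]
for some character $\chi$. At the point $v$ the left side has weight $\rho-v\rho$, so $\chi=\rho$. By (b), the weights of $\shO^v|_p$ therefore lie in $-\eta+Q_+$, and $-\eta$ occurs only for $p=v$. Put $M=(\shO^u)^\vee\otimes\shO^v$. By (a), the weights of $M|_p$ also lie in $-\eta+Q_+$. The weight $-\eta$ occurs only when $p=v\ge u$, and then once.

The Bruhat decomposition filters $R\Gamma(X,M)$, with quotients the local cohomology complexes $R\Gamma_{C^p}(U_p,M)$. For the structure sheaf, the weights of this local cohomology lie in $\eta+Q_+$, and $\eta$ occurs once. Filter it by the order of poles along $C^p$, and replace $M|_{C^p}$ by its minimal graded free model, whose generators are $M|_p$. We find that all weights of $R\Gamma_{C^p}(U_p,M)$ lie in $Q_+$. The weight zero part has dimension at most one, and it vanishes unless $p=v\ge u$. When $u\le v$, the restriction map is a nonzero element of weight zero.
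\end{proof}

\section{Mutations of Schubert Sheaves}\label{mutations}

For an ideal $J$, we write $\Hom^\bullet_J$ for morphisms in the Verdier quotient $D(X)/\shB_J$. Between $T$-equivariant objects these spaces are graded by weights; see Appendix \ref{appquot}.

\begin{lemma}\label{quotweights}
If $u\notin J$, then Lemma \ref{weights} also holds for $\Hom^\bullet_J(\shO^u,\shO^v)$.
\end{lemma}

\begin{proof}
Apply \eqref{bar}. Each term other than $\Hom^\bullet(\shO^u,\shO^v)$ has a factor $\Hom^\bullet(\shO^u,\shO^x)$ with $x\in J$. Since $u\not\le x$, the weights of such a term lie in $Q_+\setminus\{0\}$.
\end{proof}

\begin{lemma}\label{invariant}
The category $\shB_J$ is stable under $g_*$ for every $g\in G$. If $v$ is minimal in $W\setminus J$, then $g_*\shO^v\cong\shO^v$ modulo $\shB_J$. Moreover, $\shO^v\otimes k_{\epsilon_v}$ is fixed by every simple reflection, as a $T$-equivariant object modulo $\shB_J$.
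\end{lemma}

\begin{proof}
The group $G$ is generated by the minimal parabolic subgroups $P_i^-\supset B^-$, so let $g\in P_i^-$. If $s_iv>v$, then $X^v$ is $P_i^-$-stable and $s_i\epsilon_v=\epsilon_v$.

Suppose that $s_iv<v$, and consider
\[
\PP^1=P_i^-/B^-\xleftarrow{\ q\ }P_i^-\times^{B^-}X^v\xrightarrow{\ m\ }X .
\]
Let $\shI_g$ be the ideal sheaf of the point $gB^-\in\PP^1$. Theorem \ref{schubert}(3) gives a triangle
\[
m_*q^*\shI_g\longrightarrow\shO^{s_iv}\longrightarrow g_*\shO^v .
\]
Its first term is independent of $g$ up to isomorphism. This proves the first two assertions.

For $g$ representing $1$ or $s_i$, the triangle is $T$-equivariant. The tangent weight of $\PP^1$ at its base point is $\alpha_i$, so $\shI_{s_i}\cong\shI_1\otimes k_{\alpha_i}$. Hence $s_{i*}\shO^v\cong\shO^v\otimes k_{\alpha_i}$ modulo $\shO^{s_iv}$. The last assertion follows from $\alpha_i+s_i\epsilon_v=\epsilon_v$.
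\end{proof}

\begin{proposition}\label{main}
Let $J$ be an ideal, and let $v\neq w$ be minimal elements of $W\setminus J$.
\begin{enumerate}
\item The category $\shB_J$ is generated by an exceptional collection, and $\shB_W=D(X)$.
\item For every minimal element $x$ of $W\setminus J$, we have $\Hom_J^\bullet(\shO^x,\shO^x)=k$.
\item If $\Hom_J^\bullet(\shO^w,\shO^v)\ne0$, then $\epsilon_w-\epsilon_v-\mu\in Q_+\setminus\{0\}$ for some dominant weight $\mu$.
\item If $\Hom_J^\bullet(\shO^w,\shO^v)\ne0$, then $R(v)\subset R(w)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{invariant}, the set of weights of
\[
\Hom^\bullet_J(\shO^w\otimes k_{\epsilon_w},\,\shO^v\otimes k_{\epsilon_v})
\]
is $W$-stable. If it is nonempty, it contains $-\mu$ for some dominant $\mu$. Lemma \ref{quotweights} then gives (3). In the same way, the weights of $\Hom_J^\bullet(\shO^x,\shO^x)$ form a $W$-stable subset of $Q_+$. They are therefore zero, and Lemma \ref{quotweights} gives (2).

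If $\shB_J$ is generated by an exceptional collection, then it is admissible, and $\LL_{\shB_J}\shO^x$ is exceptional by (2). So $\shB_{J\cup\{x\}}$ is also generated by an exceptional collection. By induction this holds for all ideals. The admissible subcategory $\shB_W$ is $G$-stable and contains the sheaf of a point. It thus contains the sheaves of all points, and its orthogonal is zero. This proves (1).

For (4), put $E=\LL_{\shB_J}\shO^v$ and let $i\in R(v)$. The functor $\Dem_i$ preserves $\shB_J$ and sends $\shO^v$ to $\shO^{vs_i}\in\shB_J$. Hence $\Dem_iE\in\shB_J$, and
\[
\Hom^\bullet(\pi_{i*}E,\pi_{i*}E)=\Hom^\bullet(\Dem_iE,E)=0 .
\]
We have shown, for any minimal element $v$ of $W\setminus J$, that
\begin{equation}\label{pushzero}
\pi_{i*}\LL_{\shB_J}\shO^v=0\qquad(i\in R(v)).
\end{equation}
If $i\notin R(w)$, then $\shO^w$ is a pullback along $\pi_i$, and so $\Hom^\bullet_J(\shO^w,\shO^v)=\Hom^\bullet(\shO^w,E)=0$.
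\end{proof}

\begin{proposition}\label{orthogonal}
The category ${}^\perp\shB_J$ is generated by the objects $\Theta_u$ with $u\notin J$. In particular, $M\in\shB_J$ if and only if $\Hom^\bullet(\Theta_u,M)=0$ for all $u\notin J$.
\end{proposition}

\begin{proof}
We use descending induction, starting from $J=W$. Let $v$ be minimal in $W\setminus J$, and put $F=\RR_{\shB_J}\shO^v$. Then
\[
{}^\perp\shB_J=\langle F,\ {}^\perp\shB_{J\cup\{v\}}\rangle .
\]
By Lemma \ref{dual}(2), the object $\Theta_v$ belongs to this category and $\Hom^\bullet(\Theta_v,\shO^v)=k$. Since also $\Hom^\bullet(F,\shO^v)=k$, the component of $\Theta_v$ in $\langle F\rangle$ is $F$. Thus $\Theta_v$ and ${}^\perp\shB_{J\cup\{v\}}$ generate ${}^\perp\shB_J$.
\end{proof}

\section{Vector Bundles by Comparison of Two Decompositions}\label{compare}

Put $J_m=\{u\mid\ell(u)<m\}$ and $\shB_m=\shB_{J_m}$. For $v$ of length $m$, define
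\[
E_v=\LL_{\shB_m}\shO^v,\qquad F_v=\RR_{\shB_m}\shO^v .
\]
Consider the condition
\begin{equation}\tag{$*_m$}
\Hom^\bullet_{J_m}(\shO^w,\shO^v)=0\quad\text{for all distinct $v,w$ of length $m$.}
\end{equation}

\begin{theorem}\label{criterion}
Suppose that $(*_m)$ holds for every $m$. Then the $F_v$ are vector bundles and form a full strong exceptional collection on $X$. We have $\Hom(F_u,F_v)=0$ unless $u=v$ or $\ell(u)<\ell(v)$, and $\Hom(F_u,F_v)\ne0$ if $u\le v$.

For every parabolic subgroup $P\supset B$, the bundles indexed by $W^P$ are the pullbacks of a full strong exceptional collection on $G/P$.
\end{theorem}

We isolate the part of the argument that only needs the smaller lengths.

\begin{lemma}\label{expansion}
Let $\ell(v)=m$, and suppose that $(*_j)$ holds for $j<m$. There are triangles
\[
K_v\longrightarrow\shO^v\longrightarrow E_v,\qquad F_v\longrightarrow\shO^v\longrightarrow K'_v,
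\]
in which $K_v$ and $K'_v$ are iterated extensions of the objects
\[
E_u\otimes\Hom^\bullet(F_u,\shO^v)\quad\text{and}\quad F_u\otimes\Hom^\bullet(\shO^v,E_u)^*\qquad(\ell(u)<m),
\]
respectively. If $v\in W^P$, then $F_v$ lies in the subcategory generated by $\shO^v$ and the sheaves $\shO^u$ with $u\in W^P\cap J_m$.
\end{lemma}

\begin{proof}
By Proposition \ref{main}(2) and the hypothesis, the objects $E_u$ with $u\in J_m$ form a full exceptional collection in $\shB_m$, and so do the objects $F_u$. These two collections are dual. Indeed, $\Hom^\bullet(F_u,E_x)$ vanishes for $\ell(u)\ne\ell(x)$ by the definition of the mutations. For $\ell(u)=\ell(x)=j$ it equals $\Hom^\bullet_{J_j}(\shO^u,\shO^x)$.

Now apply Lemma \ref{dualcoll} to the objects $K_v,K'_v\in\shB_m$ in the mutation triangles. For $u\in J_m$ we have
\[
\Hom^\bullet(F_u,K_v)=\Hom^\bullet(F_u,\shO^v),\qquad \Hom^\bullet(K_v',E_u)=\Hom^\bullet(\shO^v,E_u),
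\]
which gives the first assertion.

If $v\in W^P$, then $\shO^v$ is a pullback from $G/P$. By \eqref{pushzero}, $\Hom^\bullet(\shO^v,E_u)=0$ for $u\notin W^P$. The last assertion follows by induction on $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
As in the preceding proof, $(F_v)$ and $(E_v)$ are dual full exceptional collections, and $\Hom^\bullet(F_u,F_v)=0$ unless $u=v$ or $\ell(u)<\ell(v)$. By Lemma \ref{invariant}, every $g\in G$ fixes $E_v$ and $F_v$ up to isomorphism. Their cohomology sheaves are therefore locally free. The rest of the proof has five steps.

\medskip
\noindent\textbf{Step 1:} \emph{$E_v\in D^{\ge-\ell(v)}$ and $F_v\in D^{\le0}$.}

We use induction on $m=\ell(v)$. Let $\ell(u)<m$. Since $F_u\in D^{\le0}$, the space $\Hom^\bullet(F_u,\shO^v)$ lies in nonnegative degrees. By Lemma \ref{expansion}, $K_v\in D^{\ge1-m}$, and hence $E_v\in D^{\ge-m}$.

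The sheaf $\shO^v$ has support of codimension $m$, and $E_u$ has locally free cohomology in degrees at least $-\ell(u)$. Thus $\Hom^\bullet(\shO^v,E_u)$ lies in degrees at least $m-\ell(u)\ge1$. It follows that
\begin{equation}\label{positive}
K_v' \text{ is an iterated extension of objects } F_u[j] \text{ with } j\ge1,\ \ell(u)<m.
\end{equation}
So $K_v'\in D^{\le-1}$ and $F_v\in D^{\le0}$.

\medskip
\noindent\textbf{Step 2:} \emph{$F_v\cong E_{w_0v}(\rho)[\ell(v)-n]$.}

Let $m=\ell(v)$, and denote the right side by $Z$. Since $X_u=w_0X^{w_0u}$, Lemma \ref{invariant} and Proposition \ref{orthogonal} give
\[
\shB_{n-m}\otimes\shO(\rho)=\langle\Theta_u\mid\ell(u)>m\rangle={}^\perp\shB_{m+1}.
\]
They also show that $Z$ is the left mutation of $\Theta_v$ through this subcategory. Hence $Z\in\shB_{m+1}\cap{}^\perp\shB_m$. By $(*_m)$, the object $Z$ is a direct sum of shifts of the $F_u$ with $\ell(u)=m$. For these $u$ we have
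\[
\Hom^\bullet(Z,\shO^u)=\Hom^\bullet(\Theta_v,\shO^u).
\]
Lemma \ref{dual}(2) now gives $Z\cong F_v$.

Applying Step 1 to both $v$ and $w_0v$, we get $F_v\in D^{\le0}\cap D^{\ge0}$. So all $F_v$ and all $E_v[-\ell(v)]$ are vector bundles.

\medskip
\noindent\textbf{Step 3:} \emph{The collection is strong.}

The degree count here is of the kind used by Bondal and Polishchuk \cite{BP} for collections of length $n+1$. We show by induction on $\ell(v)$ that $\Hom^i(F_u,F_v)=0$ for all $u$ and all $i>0$. By Step 2, $\Hom^\bullet(E_v,E_x)$ lies in degrees at least $\ell(v)-\ell(x)$. Lemma \ref{dualcoll} then shows that the cone $K''$ of $F_v\to E_v$ is an iterated extension of objects $F_x[j]$ with $j\ge1$ and $\ell(x)<\ell(v)$. For $u\ne v$ we have $\Hom^\bullet(F_u,E_v)=0$. Hence, for $i>0$,
\[
\Hom^i(F_u,F_v)\cong\Hom^{i-1}(F_u,K'')=0
\]
by the induction hypothesis. For $u=v$ the assertion holds because $F_v$ is exceptional.

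\medskip
\noindent\textbf{Step 4:} \emph{$\Hom(F_u,F_v)\ne0$ for $u\le v$.}

By \eqref{positive} and Step 3, $\Hom(F_u,K_v')=0$. Thus $\Hom(F_u,F_v)$ maps onto
\[
\Hom(F_u,\shO^v)=\Hom_{J_{\ell(u)}}(\shO^u,\shO^v).
\]
This space is nonzero by Lemma \ref{quotweights}.

\medskip
\noindent\textbf{Step 5:} \emph{Descent to $G/P$.}

The pullback along $\pi\colon X\to G/P$ is fully faithful. By Lemma \ref{expansion}, its image contains $F_v$ for $v\in W^P$. Conversely, \eqref{pushzero} gives $\Hom^\bullet(\pi^*M,E_x)=0$ for all $M\in D(G/P)$ and $x\notin W^P$. By Lemma \ref{dualcoll}, the bundles $F_v$ with $v\in W^P$ generate the image of $\pi^*$.
\end{proof}

\section{Low Rank Cases: Rank Two and \texorpdfstring{$SL_4$}{SL4}}\label{low}

\subsection{Proof of Theorem \ref{thmA} in rank at most two}
In rank two, distinct elements of equal length have right descent sets $\{1\}$ and $\{2\}$. So $(*_m)$ holds for all $m$ by Proposition \ref{main}(4). In rank one the condition is empty. In both cases $u<v$ if and only if $\ell(u)<\ell(v)$. The collection of Theorem \ref{criterion} is therefore an exceptional poset adapted to Schubert varieties, and it has all the stated properties. \qed

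\subsection{Proof of Theorem \ref{thmB}}
By Theorem \ref{criterion}, it suffices to check $(*_m)$ for all $m$.

Suppose that $v\ne w$ have length $m$ and that $\Hom^\bullet_{J_m}(\shO^w,\shO^v)\ne0$. The sets $L(v)$ and $L(w)$ are nonempty proper subsets of $\{1,2,3\}$. The heights of $\omega_1,\omega_2,\omega_3$ are $\frac32,2,\frac32$, so $\epsilon_w-\epsilon_v$ has height at most $2$. Proposition \ref{main}(3) then forces $\mu=0$, $|L(w)|=2$ and $|L(v)|=1$. It also shows that $\epsilon_w-\epsilon_v$ lies in the root lattice. Up to the diagram automorphism, this leaves only
\[
L(w)=\{1,2\},\qquad L(v)=\{3\}.
\]
Now $w\ge s_1s_2s_1$, while $v\in\{s_3,\,s_3s_2,\,s_3s_2s_1\}$. Hence
\[
m=3,\qquad w=s_1s_2s_1,\qquad v=s_3s_2s_1 .
\]
In particular, $(*_m)$ holds for $m\ne3$. It remains to exclude this one pair.

Let $A\subset U$ be the tautological bundles of ranks one and two. Let $H_j\subset k^4$ be the $B^-$-stable subspace of codimension $j$. Choose $P$ with $G/P=Fl(1,2;4)$. Then
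\[
W^P\cap J_3=\{e,\ s_1,\ s_2,\ s_2s_1,\ s_1s_2,\ s_3s_2\}.
\]
The relevant sheaves have the following Koszul or Hilbert--Burch resolutions.
\[
\begin{array}{c|c|l}
u&X^u&\text{resolution of }\shO^u\\ \hline
s_1&A\subset H_1&A\to\shO\\
s_2&U\cap H_2\ne0&\det U\to\shO\\
s_2s_1&A\subset H_2&A^{2}\to A^{\oplus2}\to\shO\\
s_1s_2&U\subset H_1&\det U\to U\to\shO\\
s_3s_2&U\supset H_3&U\otimes\det U\to(\det U)^{\oplus3}\to\shO\\
v&A=H_3&A^3\to(A^2)^{\oplus3}\to A^{\oplus3}\to\shO\\
w&U\subset H_1,\ A\subset H_2&\bigwedge^\bullet(U\oplus A)
\end{array}
\]
Here $A^j$ is a tensor power. Put $M=S^2U\otimes A$. Since the characteristic is not $2$, there is an exact sequence
\[
0\longrightarrow A^3\longrightarrow M\longrightarrow U\otimes\det U\longrightarrow0 .
\]
The table shows that $M\cong\shO^v[-3]$ modulo $\shB_3$. Therefore
\[
\Hom^\bullet_{J_3}(\shO^w,\shO^v)\cong\Hom^\bullet(F_w,M)[3].
\]
The bundle $U\otimes A$ is an extension of $\det U$ by $A^2$. By Lemma \ref{expansion} and the table, $F_w$ thus lies in the subcategory generated by
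\[
\shO,\quad U,\quad\det U,\quad U\otimes\det U,\quad A,\quad A^2,\quad A\otimes\det U .
\]
We check that $\Hom^\bullet(Y,M)=0$ for each of these bundles $Y$.
\begin{enumerate}
\item The first four are pullbacks along $\pi_1$, and $\pi_{1*}M=0$.
\item The bundle $M\otimes A^{-1}$ is filtered by $\shO(-2\omega_1)$, $\shO(-\omega_2)$ and $\shO(2\omega_1-2\omega_2)$. The bundle $M\otimes A^{-2}$ is filtered by $\shO(-\omega_1)$, $\shO(\omega_1-\omega_2)$ and $\shO(3\omega_1-2\omega_2)$. By \eqref{demline},
\[
\Dem_1\shO(-2\omega_1)=\shO(-\omega_2)[-1],\qquad
\Dem_2\shO(a\omega_1-2\omega_2)=\shO((a-1)\omega_1-\omega_3)[-1].
\]
So all six line bundles are acyclic, by the second case of \eqref{demline}.
\item We have $M\otimes(A\otimes\det U)^{-1}=\Dem_1\shO(\alpha_1)$. This is acyclic because $\langle\alpha_1,\alpha_2^\vee\rangle=-1$.
\end{enumerate}
Hence $\Hom^\bullet(F_w,M)=0$, and $(*_3)$ holds. \qed

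\section{Higher Rank Case: Rank at Least Three}\label{high}

We now finish the proof of Theorem \ref{thmA}. Let $G$ have rank at least three. Number the simple roots so that $\alpha_1$ is an end node, joined to $\alpha_2$ by a simple bond. In type $F_4$, take both roots short. Then
\[
\alpha_1=2\omega_1-\omega_2,\qquad\alpha_2=2\omega_2-\omega_1-\nu,\qquad\nu\ne0 .
\]
Outside type $B_3$, the weight $\nu$ is a sum of distinct $\omega_j$ with $j\ge3$. In type $B_3$ we have $\nu=2\omega_3$ and $\alpha_3=2\omega_3-\omega_2$.

Let $I$ be the subgroup of $W$ generated by the $s_j$ with $j\ne1$, and let $J$ be the subgroup generated by $s_1$ and $s_2$. Both are ideals, and
\[
I\cap J=\{e,s_2\},\qquad\shB_{I\cap J}=\langle\shO(-\omega_2),\shO\rangle .
\]
Put $N=\shO(-\omega_1-\omega_2)$ and $V=\Dem_1\shO(\omega_1-2\omega_2)$. The relative Euler sequence of $\pi_1$ reads
\begin{equation}\label{euler}
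0\longrightarrow N\longrightarrow V\longrightarrow\shO(\omega_1-2\omega_2)\longrightarrow0 .
\end{equation}

\begin{lemma}\label{obstruction}
We have $N\in\shB_J$, $V\in\shB_I$ and $\Hom^\bullet_{I\cap J}(N,V)\ne0$.
\end{lemma}

\begin{proof}
By \eqref{triangle} and \eqref{demline}, $\Cem_1N=\Cem_2N=N$, and $\Cem_jN=0$ for $j\ge3$. A reduced word for an element outside $J$ contains some $s_j$ with $j\ge3$. Lemma \ref{dual}(1) and Proposition \ref{orthogonal} give $N\in\shB_J$.

Let $\shR$ be the subcategory generated by $V$, $\shO(-\nu)$ and $\shO(-\omega_2)$. From \eqref{euler} and \eqref{demline} we get
\[
\Dem_2V=\shO(-\nu)[-1],\qquad\Dem_jV=V\quad(j\ne2).
\]
Each $\Dem_j$ fixes or kills each of the two line bundles, with one exception: in type $B_3$ we have $\Dem_3\shO(-\nu)=\shO(-\omega_2)[-1]$. So $\shR$ is stable under all $\Dem_j$, and hence under all $\Cem_j$. Its three generators are pullbacks along $\pi_1$, so $\Cem_1\shR=0$. A reduced word for an element outside $I$ contains $s_1$. As before, we conclude that $V\in\shB_I$.

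The line bundle $\shO(-\nu)$ is acyclic by \eqref{demline}, and therefore so is $V$. The bundle $V(\omega_2)$ is an extension of $\shO(\omega_1-\omega_2)$ by $\shO(-\omega_1)$, so it is acyclic too. Thus $V\in\shB_{I\cap J}^\perp$, and
\[
\Hom^\bullet_{I\cap J}(N,V)=\Hom^\bullet(N,V).
\]
This space contains the inclusion in \eqref{euler}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA} in rank at least three]
Suppose that $(M_u)$ is an exceptional poset adapted to Schubert varieties. Let $x\in J\setminus I$ and $y\in I\setminus J$. These elements are incomparable, so $\Hom^\bullet(M_x,M_y)=0$.

If \eqref{poset} holds, then $M_x\in{}^\perp\shB_{I\cap J}$. If it holds for the opposite order, then $M_y\in\shB_{I\cap J}^\perp$. In both cases
\[
\Hom^\bullet_{I\cap J}(M_x,M_y)=\Hom^\bullet(M_x,M_y)=0 .
\]
Modulo $\shB_{I\cap J}$, the objects $M_x$ generate $\shB_J$ and the objects $M_y$ generate $\shB_I$. Hence $\Hom^\bullet_{I\cap J}(\shB_J,\shB_I)=0$. This contradicts Lemma \ref{obstruction}.
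\end{proof}

\appendix

\section{Background on Mutations and Schubert Varieties}

\subsection{Mutations and quotients}\label{appquot}
We refer to \cite{Bon} for the following facts. A subcategory $\shB\subset D(X)$ generated by an exceptional collection is admissible. Every object $M$ then fits into functorial triangles
\[
K\longrightarrow M\longrightarrow\LL_\shB M,\qquad\RR_\shB M\longrightarrow M\longrightarrow K',
\]
with $K,K'\in\shB$, $\LL_\shB M\in\shB^\perp$ and $\RR_\shB M\in{}^\perp\shB$. Morphisms in the quotient are given by
\[
\Hom^\bullet_{D(X)/\shB}(M,N)=\Hom^\bullet(M,\LL_\shB N)=\Hom^\bullet(\RR_\shB M,N).
\]

\begin{lemma}\label{dualcoll}
Let $(F_u)$ and $(E_u)$ be full exceptional collections in $\shB$. Suppose that they are dual, meaning that $\Hom^\bullet(F_u,E_x)$ is $k$ in degree $0$ for $u=x$ and is zero otherwise. Then every $M\in\shB$ is an iterated extension of the objects $E_u\otimes\Hom^\bullet(F_u,M)$. It is also an iterated extension of the objects $F_u\otimes\Hom^\bullet(M,E_u)^*$.
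\end{lemma}

\begin{proof}
Decompose $M$ along either collection. Applying $\Hom^\bullet(F_u,-)$, respectively $\Hom^\bullet(-,E_u)$, identifies the multiplicity spaces.
\end{proof}

Now let $\shB$ be generated by an arbitrary finite set of objects $Y_a$. In Drinfeld's dg quotient \cite[\S3]{Dr}, the complex that computes $\Hom^\bullet_{D(X)/\shB}(M,N)$ has an exhaustive increasing filtration. The cohomology of its successive quotients consists of $\Hom^\bullet(M,N)$ and the spaces
\begin{equation}\label{bar}
\Hom^\bullet(Y_{a_r},N)\otimes\Hom^\bullet(Y_{a_{r-1}},Y_{a_r})\otimes\cdots\otimes\Hom^\bullet(M,Y_{a_1})[r]\qquad(r\ge1).
\end{equation}
If all objects are $T$-equivariant, we use equivariant locally free resolutions and a $T$-stable affine cover. The complex and its filtration are then graded by the characters of $T$.

\subsection{Schubert varieties}
The following results hold in every characteristic; see \cite{Ra} and \cite[Chapter 3]{BK}.

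\begin{theorem}\label{schubert}
Let $v\in W$.
\begin{enumerate}
\item The variety $X^v$ is normal and Cohen--Macaulay. Its dualizing sheaf is $\xi^v(-\rho)$, where $\xi^v$ is the ideal of the reduced boundary $\bigcup_{x>v}X^x$. In particular, $\omega_X=\shO(-2\rho)$.
\item For $\pi\colon X\to G/P$, we have $\pi^*\pi_*\shO^v=\shO^{v'}$ and $\pi^*\pi_*\shO_{X_v}=\shO_{X_{v''}}$. Here $v'$ and $v''$ are the shortest and longest elements of $vW_P$.
\item If $s_iv<v$, then the multiplication map $m\colon P_i^-\times^{B^-}X^v\to X$ satisfies $m_*\shO=\shO^{s_iv}$.
\end{enumerate}
\end{theorem}

\end{document}
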